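\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathcal N}
\newcommand{\A}{\mathbb A}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\newcommand{\T}{\mathcal T}
\newcommand{\I}{\mathbb I}
\newcommand{\e}{\epsilon}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The Ericksen-Leslie limit in dimension two]{The Ericksen-Leslie limit of the Beris-Edwards system in dimension two with arbitrary Frank constants}
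\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that weak solutions of the two-dimensional Beris-Edwards system subconverge, globally in time, to weak solutions of the Ericksen-Leslie system. The alignment parameter is arbitrary, the initial energies need only be bounded, and the admissible elastic energies produce all positive Frank constants. Every limit is regular on an open dense set of times. For well-prepared data the whole family converges strongly up to the first singular time, and for all time if the energy does not exceed that of one bubble. In the one-constant case this threshold is optimal.
\end{abstract}
\maketitle

\section{Introduction}

The orientation of a nematic liquid crystal is described by a unit vector in the Ericksen-Leslie theory, and by a symmetric traceless matrix in the Landau-de Gennes theory, whose hydrodynamic version is the Beris-Edwards system. The first theory should be recovered from the second when the elastic constants are small compared with the bulk constants.

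As long as the limit is smooth, this was justified in dimension three by Wang-Zhang-Zhang \cite{WZZ}. Feng-Hong-Mei \cite{FHM} treated strong solutions for an energy with quartic elastic terms, when the alignment parameter $\xi$ vanishes. Xin-Zhang \cite{XZ} passed beyond singularities in dimension two. They proved subconvergence to a global weak solution for the one-constant energy, small $\xi$, well-prepared data, and Beris-Edwards solutions having one derivative more than the energy class. They left open the regularity and uniqueness of the limit. Their work builds on that of Kortum \cite{Ko} and Du-Huang-Wang \cite{DHW} on the Ginzburg-Landau approximation, also with one constant. In this paper we remove these four hypotheses, and we study the regularity and uniqueness of the limit.

\subsection{Notations}
Functions depend on $t$ and $x\in\R^2$, vectors have three components, and $\pa_3=0$. Repeated indices are summed. $\mathcal Q_0$ is the space of symmetric traceless $3\times3$ matrices. We write $\|\cdot\|_p$ for the norm of $L^p(\R^2)$ and $\|\cdot\|=\|\cdot\|_2$. Further, $(\na v)_{ij}=\pa_jv_i$, and $D$, $\Omega$ are the symmetric and antisymmetric parts of $\na v$. The positive constants $C$ and $c_0$ may change from line to line.

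\subsection{The Landau-de Gennes theory}
Let $F(Q)$ be $-\frac a2|Q|^2-\frac b3\tr Q^3+\frac c4|Q|^4$ minus its minimum over $\mathcal Q_0$, and let $J(Q)=-aQ-b(Q^2-\frac13|Q|^2\I)+c|Q|^2Q$ be its gradient. We consider the elastic densities
\begin{equation}\label{W}
\begin{gathered}
W(Q,\na Q)=W_0(\na Q)+\tfrac12|\B(Q)\na Q|^2,\\
W_0=\tfrac12\big(L_1|\na Q|^2+L_2Q_{ij,j}Q_{ik,k}+L_3Q_{ij,k}Q_{ik,j}\big).
\end{gathered}
\end{equation}
Here $\B(Q)$ is a linear map into a Euclidean space, depending affinely on $Q$. The classical quadratic energy is the case $\B=0$. Our standing assumptions are
\begin{equation}\label{ass}
L_1>0,\quad 3L_1+2(L_2+L_3)>0,\quad b,c,\eta,\Gamma>0,\quad b^2+27ac>0,\quad \xi\in\R .
\end{equation}
The first two say exactly that $W_0$ satisfies the strict Legendre-Hadamard condition. The zero set of $F$ is
$$\N=\{s_+(d\otimes d-\tfrac13\I):d\in\mathbb S^2\},\qquad s_+=\frac{b+\sqrt{b^2+24ac}}{4c}.$$
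We fix $Q^\infty=s_+(d^\infty\otimes d^\infty-\frac13\I)\in\N$. With $W_j=\pa W/\pa(\pa_jQ)$, set
\begin{gather*}
\F_\e(Q)=\int_{\R^2}\Big(W+\frac F\e\Big),\qquad \LL(Q)=\pa_jW_j-W_Q,\qquad H=\LL(Q)-\frac{J(Q)}\e,\\
\T_{ij}=\pa_iQ:W_j-\Big(W+\frac F\e\Big)\delta_{ij}\quad(i,j=1,2),
\end{gather*}
the other entries of $\T$ being zero. The Beris-Edwards system is
\begin{equation}\label{BE}
\left\{\begin{aligned}
&\pa_tv+v\cdot\na v+\na p=\dv\big(\eta D+QH-HQ-S_Q(H)-\T\big),\qquad\dv v=0,\\
&\pa_tQ+v\cdot\na Q=\Gamma^{-1}H+R_Q\na v,
\end{aligned}\right.
\end{equation}
where $R_Q\na v=S_Q(D)+\Omega Q-Q\Omega$ and
$$S_Q(A)=\xi\big[A(Q+\tfrac13\I)+(Q+\tfrac13\I)A-2(Q:A)(Q+\tfrac13\I)\big].$$
For divergence-free $w$ the coupling terms satisfy
\begin{equation}\label{dual}
\big(QH-HQ-S_Q(H)\big):\na w=-H:R_Q\na w .
\end{equation}

\subsection{The Ericksen-Leslie theory}
For $Q=s_+(d\otimes d-\frac13\I)$, the density $W$ becomes a function of $d$ and $\na d$. If $\B=0$, it is the Oseen-Frank density with $k_1=k_3=(2L_1+L_2+L_3)s_+^2$ and $k_2=2L_1s_+^2$. The usual cubic term, which separates $k_1$ from $k_3$, makes the energy unbounded below \cite{BM}, and quartic terms have been proposed in its place \cite{GNS,FHM}. The energy of \cite{FHM} has the form \eqref{W}.

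In fact \eqref{W} yields any $k_1,k_2,k_3>0$. Put $X_i=Q_{ij}Q_{jk,k}$, $Y_i=Q_{jk}Q_{ij,k}$ and $Z=\varepsilon_{ijk}Q_{il}Q_{kl,j}$. On $\N$ one has $2X+Y=s_+^2d\dv d$, $X+2Y=s_+^2\,d\cdot\na d$ and $Z=s_+^2\,d\cdot\operatorname{curl}d$. So, with $k=\min k_i$, one can take
\begin{equation}\label{ex}
W=\frac{k(1+|Q|^2)|\na Q|^2}{4s_+^2(1+\frac23s_+^2)}+\frac{(k_1-k)|2X+Y|^2+(k_2-k)Z^2+(k_3-k)|X+2Y|^2}{2s_+^4}.
\end{equation}

Let $\mathbf h=-\frac{\delta}{\delta d}\int W$, $\sigma^E_{ij}=-\pa_id\cdot\pa W/\pa(\pa_jd)$ and $N=\pa_td+v\cdot\na d-\Omega d$. The Ericksen-Leslie system is
\begin{equation}\label{EL}
\pa_tv+v\cdot\na v+\na p=\dv(\sigma^L+\sigma^E),\quad\dv v=0,\quad d\times(\mathbf h-\gamma_1N-\gamma_2Dd)=0,
\end{equation}
$$\sigma^L=\alpha_1(d\cdot Dd)\,d\otimes d+\alpha_2N\otimes d+\alpha_3d\otimes N+\alpha_4D+\alpha_5Dd\otimes d+\alpha_6d\otimes Dd .$$
Its coefficients are those of \cite{WZZ,XZ}. With $\beta=\frac13\Gamma\xi s_+(2+s_+)$, they are
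\begin{gather*}
\gamma_1=2\Gamma s_+^2,\quad\gamma_2=-2\beta,\quad\alpha_1=-\tfrac23\Gamma\xi^2s_+^2(3-2s_+)(1+2s_+),\quad\alpha_{2,3}=\mp\Gamma s_+^2-\beta,\\
\alpha_4=\eta+\tfrac49\Gamma\xi^2(1-s_+)^2,\quad\alpha_{5,6}=\tfrac13\Gamma\xi^2s_+(4-s_+)\pm\beta .
\end{gather*}
We use an equivalent form of \eqref{EL}. Let $P_Q$ be the orthogonal projection of $\mathcal Q_0$ onto $T_Q\N$. Define $H$ by the last equation of \eqref{BE}, that is, $H=\Gamma[s_+(N\otimes d+d\otimes N)-S_Q(D)]$. Substitution shows that $\eta D+QH-HQ-S_Q(H)$ equals $\sigma^L$ up to a multiple of $\I$, and that the director equation reads
\begin{equation}\label{con}
P_QH=P_Q\LL(Q).
\end{equation}
Hence \eqref{EL} is the system \eqref{BE} for an $\N$-valued $Q$, with \eqref{con} replacing the formula for $H$.

\subsection{Main results}
\begin{definition}
A weak solution of \eqref{BE} is a distributional solution such that, on bounded time intervals, $v^\e\in C_{w}L^2\cap L^2H^1$ and $Q^\e-Q^\infty\in C_wH^1\cap L^2H^2$, and such that $E^\e=\frac12\|v^\e\|^2+\F_\e(Q^\e)$ satisfies
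\begin{equation}\label{en}
E^\e(t)+\int_0^t\big(\eta\|D^\e\|^2+\Gamma^{-1}\|H^\e\|^2\big)\le E^\e(0),\qquad t\ge0 .
\end{equation}
\end{definition}

\begin{definition}\label{defEL}
A weak solution of \eqref{EL} is a distributional solution of \eqref{BE}, \eqref{con} such that $Q$ is $\N$-valued, $\na Q(t)\in H^1$ for a.e.\ $t$, and, on bounded time intervals, $v\in C_wL^2\cap L^2H^1$, $Q-Q^\infty\in C_wH^1$ and $H\in L^2L^2$. Its energy is $E=\frac12\|v\|^2+\int W$. It is \emph{regular} on a compact interval $I$ if $\na^2Q\in L^2(I\times\R^2)$. It is a \emph{Struwe solution} if every $t\ge0$ is the left endpoint of a nontrivial interval on which it is regular.
\end{definition}

Solutions of the last kind go back to \cite{St}; for \eqref{EL} with planar velocity see \cite{HX,HLW,WW}. On the initial data we assume only that
\begin{equation}\label{data}
v_0^\e\rightharpoonup v_0\ \text{in }L^2,\qquad Q_0^\e-Q^\infty\rightharpoonup Q_0-Q^\infty\ \text{in }H^1,\qquad E^\e(0)\to E_0<\infty .
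\end{equation}
The data are \emph{well prepared} if $E_0$ is the energy of $(v_0,Q_0)$.

\begin{theorem}\label{T1}
Assume \eqref{ass} and \eqref{data}, and let $(v^\e,Q^\e)$ be any weak solutions of \eqref{BE}. Every sequence $\e\to0$ has a subsequence along which, on bounded time intervals and for all $p<\infty$,
$$v^\e\rightharpoonup v\ \text{in }L^2H^1,\quad H^\e\rightharpoonup H\ \text{in }L^2L^2,\quad Q^\e\to Q\ \text{in }C_tL^p_{loc},$$
and $(v^\e,\na Q^\e)(t)\rightharpoonup(v,\na Q)(t)$ in $L^2$ for every $t$. The limit is a global weak solution of \eqref{EL} with data $(v_0,Q_0)$, and
\begin{equation}\label{en0}
E(t)+\int_0^t\big(\eta\|D\|^2+\Gamma^{-1}\|H\|^2\big)\le E_0,\qquad t\ge0.
\end{equation}
Moreover $Q=s_+(d\otimes d-\frac13\I)$ with $d-d^\infty\in L^\infty_{loc}([0,\infty);H^1)$ and $\pa_td\in L^{4/3}_{loc}$.
\end{theorem}

A \emph{bubble} is a nonconstant $Q:\R^2\to\N$ with $\na Q\in H^1$ and $P_Q\LL(Q)=0$. Let $E_*\in(0,\infty]$ be the infimum of $\int W$ over all bubbles. If $\B=0$ and $L_2=L_3=0$, bubbles are harmonic spheres and $E_*=8\pi L_1s_+^2$.

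\begin{theorem}\label{T2}
In the setting of Theorem \ref{T1}, the following statements hold.
\begin{enumerate}
\item Every limit is regular near each point of an open dense set of times.
\item There is at most one Struwe solution with data $(v_0,Q_0)$, and it has at most $E(0)/E_*$ singular times. A limit is a Struwe solution if and only if $\limsup_{s\downarrow t}E(s)<E(t)+E_*$ for all $t\ge0$.
\item Let the data be well prepared. Then \eqref{EL} has a unique solution $(v,Q)$ with data $(v_0,Q_0)$ that is regular on compact subintervals of a maximal interval $[0,T_1)$, $T_1>0$. For $T<T_1$ the whole family satisfies
$$\sup_{t\le T}\Big(\|v^\e-v\|^2+\|\na Q^\e-\na Q\|^2+\int\frac{F(Q^\e)}\e\Big)+\int_0^T\big(\|\na v^\e-\na v\|^2+\|H^\e-H\|^2\big)\to0 .$$
If $E_0\le E_*$, then $T_1=\infty$.
\end{enumerate}
\end{theorem}

Above $E_*$ the subsequence in Theorem \ref{T1} cannot be avoided, even under all the hypotheses of \cite{XZ}.

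\begin{theorem}\label{T3}
Let $\B=0$, $L_2=L_3=0$ and $d^\infty=-e_3$. For every $\delta>0$ there is a smooth $Q_0:\R^2\to\N$ of energy at most $E_*+\delta$ with the following property. There are two families of smooth solutions of \eqref{BE}, both with $v^\e=0$ and with $\N$-valued data satisfying $Q_0^\e-Q_0\to0$ in every $H^k$, such that the first converges through a singular time to the Struwe solution, while the second has a continuum of distinct limits.
\end{theorem}

The last statement provides solutions to which the theorems apply, for all Frank constants.

\begin{proposition}\label{P}
Suppose that $\B=0$, or that $\B$ is linear in $Q$ and $|\B(Q)\na Q|\ge c_0|Q||\na Q|$, as in \eqref{ex}. Then \eqref{BE} has a global weak solution for every $\e>0$, every divergence-free $v_0^\e\in L^2$ and every $Q^\e_0\in Q^\infty+H^2$.
\end{proposition}

\begin{remark}
We do not know whether the singular times of every limit have measure zero, or whether data independent of $\e$ always select the Struwe solution. The optimality of $E_*$ is proved only in the one-constant case.
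\end{remark}

Let us describe the proofs. The small energy compactness in \cite{XZ} rests on a uniform bound for $\dist(Q^\e,\N)$ and on squaring the formula for $H^\e$. With unequal constants the resulting cross term has no sign. We test with $\Delta Q^\e$ instead. Then only the Hessian of $F$ appears, as in \cite{FHM}, and the region far from $\N$ is controlled by the embedding $W^{1,1}\subset L^2$. No uniform bound and no minimality are needed; for minimizers of anisotropic energies see \cite{CL}. Concentration points then exert no force, as in \cite{Ko,DHW,XZ}. We also show that they are removable, by adapting the Pohozaev argument of Sacks-Uhlenbeck \cite{SU} to energies that are not conformally invariant.

The criterion in Theorem \ref{T2}(2) is modelled on results of Freire \cite{Fr} and Rupflin \cite{Ru} for the harmonic map flow. Uniqueness is proved one derivative below the energy, an idea of Li-Titi-Xin \cite{LTX}; see also \cite{WWZ}. A norm adapted to $W$ avoids the assumption in \cite{LTX} that the Frank constants are close. Non-unique continuation of the harmonic map flow was discovered in \cite{BDH,To}. The main point in Theorem \ref{T3} is to show that the $Q$-tensor flow really destroys a collapsing bubble.

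Section 2 collects properties of the energy densities, and Section 3 contains the estimates at a fixed time. Theorems \ref{T1}, \ref{T2} and Proposition \ref{P} are proved in Section 4, and Theorem \ref{T3} in Section 5.

\section{Properties of the bulk and elastic energy densities}

\subsection{The bulk energy density}
There is $\delta^*>0$ such that $F$, $|J|^2$ and $\dist(\cdot,\N)^2$ are comparable where $\dist(\cdot,\N)<\delta^*$; see \cite[Lemma 2.2]{XZ}. Put $f=\min\{\dist(Q,\N),\delta^*\}$ and $\tilde J=|J|/(1+|Q|)$.

\begin{lemma}\label{bulk}
On $\mathcal Q_0$ one has
$$f^2\le CF,\qquad|Q|^2\le C(1+\sqrt F),\qquad\sqrt F\le C(f+\tilde J),\qquad F''\ge-Cf,$$
and $f\le C\tilde J$ where $f<\delta^*$. The matrices $Q$ and $J(Q)$ commute. If $Q\in\N$ and $A\in\mathcal Q_0$, then $[Q,A]=0$ if and only if $P_QA=0$.
\end{lemma}
\begin{proof}
Near $\N$, use the comparability and the fact that $F''\ge0$ on $\N$. Elsewhere $f=\delta^*$, and at infinity $F\sim|Q|^4$, $\tilde J\sim|Q|^2$ and $F$ is convex. Finally, $J$ is a polynomial in $Q$, and $T_Q\N=\{[\Omega,Q]:\Omega^T=-\Omega\}$.
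\end{proof}

\subsection{The elastic energy density}
Write $W=\frac12\A(Q)\na Q\cdot\na Q$ and $W_0=\frac12\A_0\na Q\cdot\na Q$ with symmetric $\A,\A_0$, and put
$$V=\B(Q)\na Q,\qquad G=(\na Q,V),\qquad e_\e=|G|^2+F/\e .$$
Since $|Ak|^2\le\frac23|A|^2|k|^2$ on $\mathcal Q_0$, Plancherel's theorem and \eqref{ass} give
\begin{equation}\label{coer}
\int W_0(\na u)\ge c_0\|\na u\|^2\qquad\text{whenever }\na u\in L^2(\R^2).
\end{equation}
Thus $\int W=\|G\|_W^2$ for a Hilbert norm $\|\cdot\|_W$ equivalent to $\|\cdot\|$. For $Q\in H^2_{loc}$, direct calculation gives
\begin{equation}\label{id}
|\LL(Q)|\le C(1+|Q|)|\na G|+C|G|^2,\qquad\pa_j\T_{ij}=H:\pa_iQ,\qquad\tr\T=-2F/\e .
\end{equation}
The scaling $Q\mapsto Q(\lambda\,\cdot)$, $\e\mapsto\e/\lambda^2$ preserves the energy and multiplies $\|H\|$ and $\|\na G\|$ by $\lambda$.

In Section 3 we allow $\e=0$. This means that $Q$ is $\N$-valued, that $H$ stands for $h(Q):=P_Q\LL(Q)$, and that terms containing $F$ are omitted. Then \eqref{id} still holds.

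\section{Estimates under the small energy condition}

\begin{lemma}\label{L1}
Let $0\le\e\le r^2$, $Q\in H^2(B_{2r})$ and $\int_{B_{2r}}e_\e\le M$. Let $\zeta\in C_c^\infty(B_{2r})$ satisfy $0\le\zeta\le1$, $\zeta=1$ on $B_r$ and $|\na\zeta|^2\le Cr^{-2}\zeta$. Then
\begin{equation}\label{key}
\|\zeta\na G\|+\e^{-1}\|\zeta\sqrt F\|\le C_M\Big(\|\zeta|G|^2\|+\|\zeta H\|+\frac1r\Big(\int_{B_{2r}}e_\e\Big)^{1/2}\Big).
\end{equation}
There is $\delta_0=\delta_0(M)>0$ such that the term $\|\zeta|G|^2\|$ can be dropped if $\int_{B_{2r}}|G|^2\le\delta_0$.
\end{lemma}

\begin{proof}
Let $X=\|\zeta\na G\|$ and $Y=\|\zeta|G|^2\|$, and let $Z$ be the sum of the last two terms in the bracket.

\textbf{Step 1. The bulk terms.} Let $\e>0$. The formula for $H$ and \eqref{id} give $\|\zeta\tilde J\|\le C\e(X+Y+Z)$. The gradient of $f(Q)$ vanishes a.e.\ on $\{f=\delta^*\}$. Hence, by $W^{1,1}\subset L^2$ and Lemma \ref{bulk},
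$$\|\zeta f^2\|\le C\int_{\{f<\delta^*\}}\zeta f|\na Q|+\frac Cr\int_{B_{2r}}F\le C\|\zeta\tilde J\|+C\e Z .$$
Since $f\le C(\tilde J+f^2)$ everywhere, we obtain
\begin{equation}\label{s1}
\|\zeta f\|+\|\zeta\sqrt F\|\le C\e(X+Y+Z).
\end{equation}

\textbf{Step 2. The elastic terms.} Put $u_k=\pa_kQ$, $\Psi_k=\zeta^2u_k$ and $\Phi=\pa_k\Psi_k$, and let $\B'$ be the linear part of $\B$. For smooth $Q$, and by density for $Q\in H^2$, the integral $\int\LL(Q):\Phi$ equals
$$\int\A_0\na u_k\cdot\na\Psi_k+\pa_kV\cdot\big(\zeta^2\pa_kV+\B(Q)(u_k\otimes\na\zeta^2)\big)+V\cdot\big(\B'(u_k)\na\Psi_k+\B'(\Psi_k)\na u_k\big).$$
The first term is $2\sum_k\int[W_0(\na(\zeta u_k))-W_0(u_k\otimes\na\zeta)]$. So \eqref{coer} gives
$$\int\LL(Q):\Phi\ge c_0X^2-C\int(1+|Q|^2)|\na\zeta|^2|\na Q|^2-CY(X+Z).$$
The middle integral is at most $C(Z^2+YZ)$, because $|Q|^2\le C(1+\sqrt F)$ and $\e\le r^2$.

\textbf{Step 3. Conclusion.} We have $\int H:\Phi\le CZ(X+Z)$. If $\e>0$, then by \eqref{s1}
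$$\int(\LL(Q)-H):\Phi=-\frac1\e\int\zeta^2F''(Q)[u_k,u_k]\le\frac C\e\|\zeta f\|Y\le CY(X+Y+Z).$$
If $\e=0$ the same bound holds, since $\LL(Q)-H$ is normal to $\N$ and the normal part of $\Phi$ is $O(\zeta^2|\na Q|^2)$. Therefore $X\le C(Y+Z)$, which with \eqref{s1} proves \eqref{key}. The last assertion follows from $Y\le C\|\na(\zeta|G|^2)\|_1\le C\|G\|_{L^2(B_{2r})}(X+Z)$.
\end{proof}

Letting $r\to\infty$, we see that $E_*>0$, and that on the whole plane
\begin{equation}\label{glob}
\|\na G\|+\e^{-1}\|\sqrt F\|\le C_M\big(\|H\|+\|G\|_4^2\big).
\end{equation}

\begin{lemma}\label{L2}
Let $Q\in H^2_{loc}(B_1\setminus\{0\};\N)$, with $\na Q$ and $h=h(Q)$ in $L^2(B_1)$. Then $Q\in H^2_{loc}(B_1)$.
\end{lemma}

\begin{proof}
Let $A_j=\{2^{-j-1}<|x|<2^{-j}\}$ and $a_j=\|\na Q\|_{L^2(A_j)}$, so that $a_j\to0$. For large $j$, Lemma \ref{L1} gives
\begin{equation}\label{ann}
\|\na^2Q\|_{L^2(A_j)}\le C+C2^j(a_{j-1}+a_j+a_{j+1}).
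\end{equation}
We claim that $a_j\le C2^{-\gamma j}$ with $\gamma=3/4$. Suppose instead that $2^{\gamma i_k}a_{i_k}\to\infty$.

\textbf{Step 1. Blow-up.} Let $j_k$ maximize $a_j2^{-\gamma|j-i_k|}$. Then $a_j\le2^{\gamma|j-j_k|}a_{j_k}$ for all $j\ge0$, and $2^{\gamma j_k}a_{j_k}\to\infty$. Put $r_k=2^{-j_k}$ and $\mu_k=a_{j_k}$. Then $\mu_k\to0$ and $r_k/\mu_k\to0$. By \eqref{ann}, the maps $(Q(r_kx)-Q(r_ke_1))/\mu_k$ are bounded in $H^2_{loc}(\R^2\setminus\{0\})$. Along a subsequence $Q(r_ke_1)\to\bar Q$, and these maps converge in $H^1_{loc}$ to some $u:\R^2\setminus\{0\}\to T_{\bar Q}\N$. With $\A=\A(\bar Q)$,
$$P_{\bar Q}\dv(\A\na u)=0,\qquad\|\na u\|_{L^2(A_0)}=1,\qquad\|\na u\|_{L^2(A_j)}\le2^{\gamma|j|}\quad(j\in\mathbb Z).$$
Since $\gamma<1$, we have $u\in W^{1,1}_{loc}(\R^2)$. The distribution $P_{\bar Q}\dv(\A\na u)$ is supported at $0$ and is the divergence of an $L^1_{loc}$ field, so it is a multiple of the Dirac mass. Subtract the corresponding fundamental solution. What remains is an entire solution whose gradient has mean modulus $O(R^{\gamma-1})$ on $B_R$, hence a constant. Thus $\na u$ is homogeneous of degree $-1$, and $u=z\log|x|+g(x/|x|)$ with $z$ constant.

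\textbf{Step 2. The Pohozaev identity.} Let $\nu=x/|x|$. By \eqref{id}, for a.e.\ $\rho\le r_k$,
$$\rho\int_{\pa B_\rho}\nu\cdot\T\nu=\int_{B_\rho}h:(x\cdot\na Q)=O(r_k\mu_k)=o(\mu_k^2).$$
The origin contributes nothing because $\T\in L^1$. Dividing by $\rho\mu_k^2$ and integrating over $(r_k/2,r_k)$, we find in the limit
$$\int_{A_0}\pa_ru:(\A\na u)\nu=I,\qquad\text{where }I=\frac12\int_{A_0}\A\na u\cdot\na u .$$
On the other hand, integration by parts and homogeneity give
$$2I=\int_{\pa B_1}\big(u(x)-u(x/2)\big):(\A\na u)\nu=\int_{A_0}\pa_ru:(\A\na u)\nu .$$
Hence $I=0$. Extend $u$ from $A_0\cup\dots\cup A_{n-1}$ to the plane, making it constant near $0$ and near $\infty$, at a cost in Dirichlet energy independent of $n$. Then \eqref{coer} gives $c_0n\le nI+C=C$ for all $n$. This contradiction proves the claim.

\textbf{Step 3. Regularity.} Now \eqref{ann} gives $\|\na^2Q\|_{L^2(A_j)}\le C2^{j/4}$. So $Q\in W^{2,3/2}_{loc}(B_1)$, $Q$ is continuous, and $\na Q\in L^6_{loc}$. Since $P_Q^\perp\pa_{ij}Q=O(|\na Q|^2)$,
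$$P_Q\A^{ij}(Q)P_Q\,\pa_{ij}Q+P_Q^\perp\Delta Q\in L^2_{loc}.$$
This system is elliptic and has continuous coefficients, so $Q\in H^2_{loc}$ by the $L^p$ theory.
\end{proof}

\begin{lemma}\label{L3}
Let $0\le\e_k\to0$ and $Q_k\in H^2_{loc}(\R^2)$. Suppose that $\int e_{\e_k}$ and $\|H_k\|$ are bounded and that $Q_k\to Q$ in $L^2_{loc}$. Then $Q$ is $\N$-valued, $\na Q\in H^1$, $P_QH_k\rightharpoonup h(Q)$ in $L^2$, and
$$\int\T_k:\na\psi\to\int\T:\na\psi\qquad\text{for all }\psi\in C_c^\infty .$$
\end{lemma}

\begin{proof}
It suffices to argue along a subsequence. Let $|G_k|^2dx\rightharpoonup\mu$, and let $\Sigma$ be the finite set of atoms of $\mu$ of mass at least $\delta_0$. By Lemma \ref{L1}, outside $\Sigma$ the sequence is bounded in $H^2_{loc}$ and $F(Q_k)/\e_k\to0$ in $L^1_{loc}$. So outside $\Sigma$ we have $\T_k\to\T$ in $L^1_{loc}$ and $\LL(Q_k)\rightharpoonup\LL(Q)$ in $L^2_{loc}$. Since $[Q_k,H_k-\LL(Q_k)]=0$, every weak limit $\bar H$ of $H_k$ satisfies $P_Q\bar H=h(Q)$. Lemma \ref{L2} gives $Q\in H^2_{loc}$, and Lemma \ref{L1} with a covering gives $\na^2Q\in L^2$.

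Modify $\psi$ within distance $r$ of $\Sigma$ to a field $\psi_r$ that is constant near each point of $\Sigma$, with $|\psi-\psi_r|\le Cr$ and $|\na\psi_r|\le C$. The convergence holds for $\psi_r$. By \eqref{id},
$$\Big|\int\T_k:\na(\psi-\psi_r)\Big|\le Cr\|H_k\|\|\na Q_k\|\le Cr,$$
and the same is true for $\T$. Let $r\to0$.
\end{proof}

\begin{lemma}\label{L4}
Let $Q_k\in Q^\infty+H^2$ have bounded energies, with $\|\na^2Q_k\|=1$ and $\|H_k\|\to0$. Assume that $\e_k=0$ for all $k$, or that $\B=0$. Then $\e_k\to0$. Moreover there are points $x_k$ with $\int_{B_1(x_k)}|\na Q_k|^2\ge c_0$, and a subsequence of $Q_k(x_k+\cdot)$ converges weakly in $H^2_{loc}$ to a bubble.
\end{lemma}

\begin{proof}
In both cases $|G_k|\le C|\na Q_k|$, so \eqref{glob} gives $\|\na Q_k\|_4\ge c_0$. The points $x_k$ are provided by the inequality
\begin{equation}\label{lady}
\|\na Q\|_4^4\le C\|\na Q\|_{H^1}^2\sup_x\int_{B_1(x)}|\na Q|^2 .
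\end{equation}
If $\B=0$ and $\e_k>0$, testing $H_k$ with $\Delta Q_k$ gives $c_0\le C\|H_k\|+C/\e_k$. So $\e_k$ is bounded, and the translates subconverge to a nonconstant $Q$. Suppose that $\e_k\to\e>0$ along a subsequence. Then $\T\in L^1$ and $\dv\T=0$, so $\int\tr\T=0$. Hence $F(Q)=0$ and $\dv(\A_0\na Q)=0$, which forces $\na Q=0$. Therefore $\e_k\to0$, and $Q$ is a bubble by Lemma \ref{L3}.
\end{proof}

\section{Proof of the main results}

\subsection{Proof of Theorem \ref{T1}}

\textbf{Step 1. Compactness.} Since $\|\na v\|^2=2\|D\|^2$, \eqref{en} bounds $v^\e$ in $L^\infty L^2\cap L^2H^1$, $G^\e$ in $L^\infty L^2$, $Q^\e$ in $L^\infty H^1_{loc}$ and $H^\e$ in $L^2L^2$. By \eqref{BE} and \eqref{id}, $\pa_tQ^\e$ is bounded in $L^{4/3}_{loc}$, and $\frac d{dt}\int v^\e\cdot\psi$ is bounded in $L^2(0,T)$ for each divergence-free $\psi\in C_c^\infty$. The Arzel\`a-Ascoli theorem gives the stated convergences, with $(v^\e,G^\e)\to(v,G)$ weakly in $L^2$ uniformly on $[0,T]$. With the bound in $L^2H^1$, this gives $v^\e\to v$ in $L^2L^2_{loc}$. The limit is $\N$-valued and satisfies \eqref{en0} by lower semicontinuity. All terms of \eqref{BE} pass to the limit, except possibly $\dv\T^\e$.

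\textbf{Step 2. The stress and the director equation.} By Fatou's lemma, $\liminf\|H^\e(t)\|$ is in $L^2(0,T)$. So Lemma \ref{L3} shows that $\na Q(t)\in H^1$ for a.e.\ $t$ and that $h=h(Q)\in L^2L^2$. For test functions $\psi,\Phi$, put
$$g_\e(t)=\Big|\int(\T^\e-\T):\na\psi\,dx\Big|+\Big|\int(P_QH^\e-h):\Phi\,dx\Big| .$$
By \eqref{id}, $g_\e\le C(\|H^\e\|+\|h\|)$. For $\kappa>0$, the function $(g_\e-\kappa\|H^\e\|^2)_+$ is therefore dominated by $C/\kappa+C\|h\|$. It tends to $0$ for a.e.\ $t$: along any subsequence on which it is positive, $\|H^\e(t)\|$ is bounded and Lemma \ref{L3} applies. Hence $\limsup\int_0^Tg_\e\le C\kappa$ for every $\kappa$. This proves the momentum equation and \eqref{con}.

Testing the equation for $Q$ with $\zeta^2(Q-Q^\infty)$ and letting $\zeta\to1$ gives
$$\|Q(t)-Q^\infty\|\le\|Q_0-Q^\infty\|+C\int_0^t(\|H\|+\|\na v\|).$$
So $(v,Q)$ is a weak solution in the sense of Definition \ref{defEL}.

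\textbf{Step 3. The director.} By \cite{BZ}, an $H^1_{loc}$ map from $\R^2$ to $\N$ has a lift in $H^1_{loc}(\R^2;\mathbb S^2)$, unique up to sign. Let $d,d'$ lift finite energy maps $Q,Q'$ with $Q-Q'\in L^2$, and put $u=d\cdot d'$. Then $|Q-Q'|^2=2s_+^2(1-u^2)$. Apply the Sobolev inequality to $u-u^3/3$, whose gradient is $(1-u^2)\na u\in L^1$. For one choice of the relative sign we get
$$|\{u<0\}|\le C\|u-\tfrac13u^3-\tfrac23\|^2\le C\|Q-Q'\|_4^4 .$$
Taking $d'=d^\infty$ selects the lift with $d(t)-d^\infty\in H^1$. For two times it follows that $|d(t)-d(s)|\le C|Q(t)-Q(s)|$ outside a set of measure at most $C\|Q(t)-Q(s)\|_4^4$. This measure is $o(|t-s|)$ uniformly, because $Q$ is bounded and $\pa_tQ\in L^2L^2+L^4L^{4/3}$. Taking difference quotients gives $|\pa_td|\le C|\pa_tQ|$. \qed

\subsection{Proof of Theorem \ref{T2}}

On an interval where a weak solution of \eqref{EL} is regular, we have $v,\na Q\in L^4L^4$, $\pa_tv\in L^2H^{-1}$ and $\pa_tQ\in L^2L^2$. We may then test with $v$ and $H$. By \eqref{dual}, \eqref{con} and \eqref{id}, the energy identity holds there, and so $(v,G)$ is continuous in $L^2$.

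\textbf{Step 1. A weak solution with $\limsup_{t\downarrow t_0}E(t)<E(t_0)+E_*$ is regular on some $[t_0,t_0+\tau]$, and likewise from the left.} It suffices to show that $\|\na^2Q(t)\|\le C(1+\|h(t)\|)$ for a.e.\ $t$ near $t_0$ on that side. If not, there are $t_k\to t_0$ with $\lambda_k=\|\na^2Q(t_k)\|^{-1}\to0$ and $\lambda_k\|h(t_k)\|\to0$. By Lemma \ref{L4}, $Q(t_k,x_k+\lambda_k\cdot)$ subconverges to a bubble. The same rescalings of $G(t_0)$ tend weakly to $0$, so $\liminf\|G(t_k)-G(t_0)\|_W^2\ge E_*$. Since $(v,G)(t_k)\rightharpoonup(v,G)(t_0)$, we obtain $\liminf E(t_k)\ge E(t_0)+E_*$, a contradiction.

The function $E$ is bounded and lower semicontinuous, so its points of continuity are dense. This proves (1).

\textbf{Step 2. Regular solutions are unique.} Take two with the same data. Write $u=Q_1-Q_2$, $\A=\A(Q_1)$, $P=P_{Q_1}$, $R=R_{Q_1}$, and
\begin{gather*}
w=(1-\Delta)^{-1}(v_1-v_2),\quad\Theta=(1-\Delta)^{-1}u,\quad Z=\Theta+(1-\Delta)^{-1}\pa_k\dv(\A\na\pa_k\Theta),\\
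y=\|w\|_{H^1}^2+\|\Theta\|_{H^1}^2+\int\A\na\pa_k\Theta\cdot\na\pa_k\Theta .
\end{gather*}
To record the errors, put
\begin{gather*}
\mathsf a=|(w,\na w,\Theta,\na\Theta,\na^2\Theta,Z)|,\qquad\mathsf b=\mathsf a+|(\na^2w,\na^3\Theta,\na Z)|,\\
g=\sum_i(|v_i|+|\na Q_i|),\qquad K=g^2+\sum_i(|\na v_i|+|\na^2Q_i|+|\pa_tQ_i|)\in L^2L^2,
\end{gather*}
and $\mathcal R=\int[(1+g)\mathsf a\mathsf b+K\mathsf a^2]$. By \eqref{coer}, $y$ is comparable to $\|\mathsf a\|^2$. Moreover
$$\tfrac12y'=\langle\pa_t(v_1-v_2),w\rangle+\int\pa_tu:Z+O(\mathcal R).$$
Since $\pa_tQ_i+v_i\cdot\na Q_i$ is tangent to $\N$, we have $H_i=P_{Q_i}\LL(Q_i)-\Gamma P_{Q_i}^\perp R_{Q_i}\na v_i$. Also $\LL(Q_1)-\LL(Q_2)=\ell+O(g|\na u|+K|u|)$, where $\ell=\dv(\A\na u)$. With $m=\na(v_1-v_2)$, the equations and \eqref{dual} give
$$\tfrac12y'=-\tfrac\eta2\|\na^2w\|^2+\int(P\ell-\Gamma P^\perp Rm):R\na w+\int(\Gamma^{-1}P\ell+PRm):Z+O(\mathcal R).$$
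Here $m=\na w-\Delta\na w$, and by the definition of $Z$,
\begin{equation}\label{ell}
\ell=\Delta Z-Z+u+\dv\big(\A\na\Theta+\pa_k\A\,\na\pa_k\Theta\big).
\end{equation}
Insert these formulas and integrate by parts once. The terms $\mp\int P\pa_kZ:R\na\pa_kw$ cancel, and the term containing $P^\perp$ gives $-\Gamma\sum_k\|P^\perp R\na\pa_kw\|^2\le0$. Thus
$$\tfrac12y'+\tfrac\eta2\|\na^2w\|^2+\Gamma^{-1}\|P\na Z\|^2\le C\mathcal R .$$
Next, $|P^\perp\na u|=|(P_{Q_2}-P_{Q_1})\na Q_2|\le Cg|u|$. So \eqref{coer} and \eqref{ell} give
$$c_0\|\na u\|^2\le-\int\ell:u=\int P\na Z\cdot\na u+O(\mathcal R).$$
Testing \eqref{ell} with $Z$ gives $\|\na Z\|^2\le C\|\na u\|^2+C\mathcal R$. Altogether $y'+c_0\|\mathsf b\|^2\le C\mathcal R$. Since $\|\mathsf a\|_4^2\le C\|\mathsf a\|\|\mathsf b\|$, we conclude that $y'\le C(1+\|K\|^2)y$, and $y=0$.

With weak continuity, this shows that a Struwe solution is unique. By Step 1 its energy drops by at least $E_*$ at the end of each bounded maximal interval of regularity, and inside such an interval the energy is nonincreasing. Together with Step 1, this proves (2).

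\textbf{Step 3. Well-prepared data.} Let $(v,Q)$ be any limit. By \eqref{en0}, $E(t)\le E(0)$, so the limit is regular near $0$. Thus $T_1>0$. Let $t'$ be the supremum of the times up to which the limit is regular, and suppose that $t'<T_1$. Then the limit coincides with the regular solution on $[0,t']$. The energy identity and \eqref{en0} give $E(t)\le E(t')$ for $t>t'$, and Step 1 contradicts the choice of $t'$. So all limits agree on $[0,T_1)$.

Let $t_\e\to t<T_1$. Then $(v^\e,G^\e)(t_\e)$ and $1_{[0,t_\e]}(D^\e,H^\e)$ converge weakly. Comparing \eqref{en} with the energy identity shows that their norms converge and that $\int F(Q^\e(t_\e))/\e\to0$. This gives the strong convergence.

Finally, if $T_1<\infty$, then Step 1 and \eqref{en0} give
$$E_0\ge E_*+E(T_1)+\int_0^{T_1}\big(\eta\|D\|^2+\Gamma^{-1}\|H\|^2\big).$$
If $E_0\le E_*$, it follows that $v=0$ and $H=0$ on $[0,T_1]$. Then $Q$ is stationary and $E(T_1)=E_0$, which contradicts $E_*>0$. \qed

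\subsection{Proof of Proposition \ref{P}}
Fix $\e$. Add $\frac\kappa2\|\Delta Q\|^2$ to the energy, so that $H=\LL(Q)-J/\e-\kappa\Delta^2Q$, and write the elastic force as $-H:\na Q$. Let $\Pi_n$ be the Fourier cutoff to $B_n$. Replace $H$ by $\Pi_nH$ in \eqref{BE}, and apply $\Pi_n$ to both equations. The resulting ordinary differential equation satisfies the energy identity. This bounds $Q$ in $L^\infty$ and $\na Q$ in $L^\infty H^1$. The equation and the formula for $H$ then bound $Q-Q^\infty$ in $H^1L^2\cap L^2H^4$. So we can let $n\to\infty$ by the Aubin-Lions lemma.

We claim that, for bounded energy,
\begin{equation}\label{sub}
\|\na G\|\le C(1+\|H\|)\qquad\text{uniformly in }\kappa .
\end{equation}
Testing $H$ with $\Delta Q$, as in Lemma \ref{L1}, gives
$$\|\na G\|^2\le C\Big(\|H\|^2+\e^{-1}+\int|V||\na Q||\na^2Q|\Big),$$
which settles the case $\B=0$. If \eqref{sub} fails in the other case, rescaling gives a sequence with $\|\na G_k\|=1$, $\|H_k\|\to0$ and $\e_k\to\infty$. Then $\|\na Q_k\|_4\ge c_0$. Hence $\|\Delta Q_k\|\ge c_0$ and $\kappa_k$ is bounded. By \eqref{lady} we may assume that $\int_{B_1}|\na Q_k|^2\ge c_0$. Since $|Q_k||\na Q_k|$ is bounded in $L^2$ and $Q_k$ has bounded oscillation on $B_1$, the sequence is bounded in $H^2_{loc}$. A limit $Q$ is nonconstant and solves $\LL(Q)=\kappa\Delta^2Q$ for some $\kappa\ge0$.

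Test this equation with $\zeta^2Q$, where $\zeta=\chi(\log|x|/\log R)$ cuts off between $R$ and $R^2$. Since $\B$ is linear, $W_j:\pa_jQ+W_Q:Q=2W_0+2|V|^2$. So \eqref{coer} gives $\|\zeta\na Q\|^2\le C(\omega+\omega^2)$, where $\omega=\|(1+|Q|^2)(|\na\zeta|+|\na^2\zeta|)\|$. As $\na|Q|^2\in L^2$, Hardy's inequality shows that $(1+|Q|^2)/(|x|\log|x|)$ is square integrable at infinity. Hence $\omega\to0$ as $R\to\infty$, and $Q$ is constant. This contradiction proves \eqref{sub}.

Now $\na^2Q$ is bounded in $L^2L^2$. Since $\|Q\|_\infty^2\le C(1+\|\na^2Q\|)$, the equation bounds $Q-Q^\infty$ in $L^\infty L^2$. As $\kappa\to0$, the arguments in Step 1 of Section 4.1 apply, and in addition $\na Q$ converges strongly in $L^2L^2_{loc}$. The limit is a weak solution. \qed

\section{Optimality of the energy threshold}

Let $\B=0$ and $L_2=L_3=0$. In the polar frame $(e_r,e_\theta,e_3)$, call $Q$ \emph{twisted} if its entries depend only on $r=|x|$ and $e_r$ is an eigenvector. This means that $Q$ is equivariant under the rotations about $e_3$ and under $\operatorname{diag}(1,-1,-1)$. If $Q$ is twisted, so is $H$. Then $\dv(QH-HQ-S_Q(H))$ and $\dv\T=H:\na Q$ both have the form $g(r)e_r$, and are gradients. So for every $\xi$, twisted solutions of $\Gamma\pa_tQ=H$ solve \eqref{BE} with $v=0$.

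By rescaling $t$ and $\e$ we take $\Gamma=L_1=1$. Thus we study
\begin{equation}\label{GF}
\pa_tQ=H=\Delta Q-J(Q)/\e .
\end{equation}
By the maximum principle for $|Q|$, smooth data give global smooth solutions, which depend continuously on the data.

\subsection{The reduced equations}
Let $d=\sin\phi\,e_\theta+\cos\phi\,e_3$ and $d^\perp=\pa d/\pa\phi$. A continuous twisted $Q$ that is uniformly close to $\N$ and tends to $Q^\infty$ can be written as
\begin{equation}\label{rep}
Q=\frac{s_+}2\rho\,(d\otimes d-d^\perp\otimes d^\perp)+\frac{s_+}6U(\I-3e_r\otimes e_r),
\end{equation}
with $n=(\rho-1,U-1)$ small and $\phi(0),\phi(\infty)\in\pi\mathbb Z$. Then $F(Q)=s_+^2\hat F(n)$, where $\hat F$ has a nondegenerate minimum at $0$, and
\begin{equation}\label{dens}
\frac{|\na Q|^2}{2s_+^2}=\rho^2\phi_r^2+\rho U\frac{\sin^2\phi}{r^2}+\frac14\Big(\rho_r^2+\frac{U_r^2}3+\frac{(\rho-U)^2}{r^2}\Big).
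\end{equation}
Varying $\phi$ and $n$ in the energy gives the components of $H$:
\begin{gather}
\rho^2\tau:=\frac1r(r\rho^2\phi_r)_r-\rho U\frac{\sin\phi\cos\phi}{r^2}=O(|H|),\label{tau}\\
\frac{\na\hat F(n)}\e=-\Big(2\rho\phi_r^2+U\frac{\sin^2\phi}{r^2},\ \rho\frac{\sin^2\phi}{r^2}\Big)+\mathcal Dn+O(|H|).\label{n}
\end{gather}
Here $\mathcal D$ is a fixed linear differential operator with smooth coefficients on $r>0$. Along \eqref{GF} one has $\tau=\phi_t$. Put
$$q=\phi_r-\frac{\sin\phi}r,\qquad p=\rho^2\phi_r-\frac{\sin\phi}r,\qquad m=\sin^2\frac\phi2 .$$
A smooth $Q\in Q^\infty+H^2$ with $\F_\e(Q)\le E_*+1$ is called \emph{admissible} if it has the form \eqref{rep} with
$$|n|\le\delta_1,\quad\int_0^\infty q^2r\,dr\le\delta_1^2,\quad\phi(0)=0,\quad\phi(\infty)=\pi,\quad-\frac\pi4\le\phi\le\frac{5\pi}4 .$$
The small constant $\delta_1$ is fixed by the next lemma.

\begin{lemma}\label{vir}
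There is $C$ with the following property. For each $R\in(0,1]$ there is $\lambda_R>0$ such that every admissible $Q$ with $\lambda:=\|\na^2Q\|^{-1}\le\lambda_R$ satisfies
\begin{equation}\label{V}
\int_0^Rm\tau\,dr\ge(mp)(R)-CR\big(1+p(R)^2+\|H\|^2\big).
\end{equation}
\end{lemma}

\begin{proof}
It suffices to prove \eqref{V} along a subsequence of any sequence with $\lambda\to0$. H\"older's inequality gives $m\le\phi^2\le Cr\|\na Q\|_4^2\le Cr/\lambda$. If $\|H\|\ge\lambda^{-3/4}$, then
$$\Big|\int_0^Rm\tau\,dr\Big|\le C\lambda^{-1/2}\|H\|\le C\lambda^{1/4}\|H\|^2,\qquad|p(R)|\le Rp(R)^2+R^{-1},$$
and \eqref{V} follows for small $\lambda$. So we may assume that $\lambda\|H\|\to0$.

\textbf{Step 1. An identity.} Equation \eqref{tau} can be rewritten as
\begin{equation}\label{p}
\rho^2\tau=p_r+\frac{1+\cos\phi}rp+\frac Sr,\qquad S=\cos\phi\Big[(1-\rho^2)\phi_r+(1-\rho U)\frac{\sin\phi}r\Big].
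\end{equation}
Here $|S|+|p-q|\le C|n||\na Q|$. Since $m_r=\frac12q\sin\phi+m(1+\cos\phi)/r$, we have
$$m\rho^2\tau=(mp)_r-\tfrac12pq\sin\phi+mS/r .$$
Put $Y=\int_0^Rp^2dr$, $M=\int_0^\infty|n|^2|\na Q|^2dr$ and $\Lambda=\int_0^RmS\,dr/r$. Then
\begin{equation}\label{V1}
\int_0^Rm\rho^2\tau\,dr\ge(mp)(R)+\Lambda-C(Y+M).
\end{equation}

\textbf{Step 2. The estimate of $Y$.} With $k=\frac12+\cos\phi$ and $g=r\rho^2\tau-S$, \eqref{p} gives $\frac12(rp^2)_r+kp^2=pg$. Moreover $Y_1:=\int_0^Rg^2dr\le C(R\|H\|^2+M)$. Integration gives $\sup_{r\le R}rp^2\le C(Y+Y_1)$. Multiplying by $k$ before integrating, we get
$$\tfrac12R(kp^2)(R)+\int_0^R\big(k^2+\tfrac12\sin^2\phi+\tfrac12rq\sin\phi\big)p^2dr=\int_0^Rkpg\,dr .$$
Now $k^2+\frac12\sin^2\phi\ge\frac14$ and $\int_0^Rr|q|p^2dr\le\delta_1(Y\sup rp^2)^{1/2}$. For small $\delta_1$ it follows that
\begin{equation}\label{V2}
Y\le C\big(Rp(R)^2+R\|H\|^2+M\big).
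\end{equation}

\textbf{Step 3. $\Lambda>0$ and $M=o(\Lambda)$.} Both quantities scale like $1/\lambda$. So in this step we rescale to $\lambda=1$, which replaces $\e$ by $\tilde\e=\e/\lambda^2$ and $R$ by $R/\lambda$. By Lemma \ref{L4}, $\tilde\e\to0$. The points $x_k$ there are bounded, since otherwise rotation would give arbitrarily many disjoint discs of energy at least $c_0$. So $Q$ itself subconverges to a bubble. Its angle satisfies $r^2\phi_r^2=\sin^2\phi$, $\phi(0)=0$ and $\phi\ge-\pi/4$. Hence it is $\bar\phi=2\arctan(r/l)$ for some $l>0$.

By \eqref{glob}, $\|n\|\le C\tilde\e$. Also $\na Q$ is bounded in $L^s$ for $2\le s<\infty$ and converges in $L^s_{loc}$. Interpolation gives $\|n\|_\infty\to0$ and $\|n\|_5\le C\|n\|^{3/5}\|\na n\|_4^{2/5}$. Therefore
$$M\le C\|n\|_5^2\,\big\||x|^{-1}|\na Q|^2\big\|_{5/3}\le C\tilde\e^{6/5}.$$
Let $z=(3,1)$ and $A=\na^2\hat F(0)>0$. Passing to the limit in \eqref{n} gives
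$$n/\tilde\e\rightharpoonup-r^{-2}\sin^2\bar\phi\;A^{-1}z\qquad\text{in }L^2(r\,dr).$$
Write $\Lambda=\int_0^{R/\lambda}n\cdot K\,r\,dr$, where
$$K=-\frac{m\cos\phi}{r^2}\Big((1+\rho)\phi_r+\frac{\sin\phi}r,\ \rho\frac{\sin\phi}r\Big).$$
The bound on $\|\na Q\|_8$ gives $m\le C\min(1,r^{3/2})$, so $K$ converges strongly in $L^2(r\,dr)$. In the limit $m=r\sin\bar\phi/(2l)$ and $r\bar\phi_r=\sin\bar\phi$. An integration by parts gives
$$\frac\Lambda{\tilde\e}\to\frac{z\cdot A^{-1}z}{2l}\int_0^\infty\frac{\sin^4\bar\phi\cos\bar\phi}{r^3}dr=\frac{z\cdot A^{-1}z}{4l}\int_0^\infty\frac{\sin^4\bar\phi}{r^3}dr>0 .$$

Finally, in the original variables, $|\int_0^Rm(\rho^2-1)\tau\,dr|\le C\lambda^{-1}\|n\|\|H\|\le C\tilde\e\|H\|$. Together with \eqref{V1} and \eqref{V2}, this proves \eqref{V}.
\end{proof}

\begin{lemma}\label{alive}
Let $\delta>0$ be small. Fix smooth data of the form \eqref{rep}, equal to $Q^\infty$ outside a disc, with $n=0$, $\phi(0)=0$, $\phi(\infty)=\pi$ and energy at most $E_*+\delta$. If $\e$ is small and the solution of \eqref{GF} satisfies $\F_\e(Q(T))\ge E_*-\delta$, then $Q(t)$ is admissible for $0\le t\le T$.
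\end{lemma}

\begin{proof}
We have $\int_0^T\|H\|^2\le2\delta$, and $\frac d{dt}\|H\|^2\le C\e^{-1}\|H\|^2$ because $F''\ge-C$. As $H(0)$ is independent of $\e$, it follows that $\e\|H(t)\|^2\le C\delta$ on $[0,T]$. By Lemma \ref{L4} and scaling, $\e\|\na^2Q(t)\|^2=o(1)$ uniformly as $\delta\to0$. Then \eqref{glob} gives
$$\|f\|_\infty^3\le C\|f\|\|\na f\|_4^2\le C\e\big(\|H\|+\|\na^2Q\|\big)\|\na^2Q\|=o(1).$$
So \eqref{rep} holds with $n=o(1)$, and $\phi(t,0)$, $\phi(t,\infty)$ are constant by continuity. By \eqref{dens} and $E_*=8\pi s_+^2$,
$$4+\int_0^\infty q^2r\,dr=\int_0^\infty\Big(\phi_r^2+\frac{\sin^2\phi}{r^2}\Big)r\,dr\le4+o(1).$$
In particular $\cos\phi$ has total variation at most $2+o(1)$, which gives the bounds on $\phi$.
\end{proof}

\subsection{The limit equation}
For $n=0$, \eqref{tau} gives the equivariant harmonic map flow
\begin{equation}\label{HM}
\phi_t=\phi_{rr}+\frac{\phi_r}r-\frac{\sin2\phi}{2r^2}.
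\end{equation}
We use the following standard facts \cite{St,CD,CDY}. Smooth solutions exist locally and depend continuously on their data, so their life span is lower semicontinuous. A smooth solution with $\phi(t,0)=0$ continues as long as $|\phi|/r$ stays bounded. Regular solutions are smooth in the interior of their time interval.

\begin{lemma}\label{cmp}
Let $\phi_1$ and $\phi_2$ be a bounded subsolution and a bounded supersolution of \eqref{HM} on $[t_0,t_1]\times(0,R]$, $R\le\infty$. Suppose that $\phi_1\le\pi/4$ and $\phi_2\ge-\pi/4$ for small $r$. Let $\ell\ge0$ be a bounded solution of $\ell_t=\Delta\ell-\ell/r^2$. If $\phi_2-\phi_1\ge\ell$ at $t=t_0$, and at $r=R$ when $R<\infty$, then this holds everywhere.
\end{lemma}

\begin{proof}
The difference $w=\phi_2-\phi_1$ satisfies $w_t\ge\Delta w-\beta w/r^2$ with $|\beta|\le1$, and $\beta\ge0$ where $w<0$ and $r$ is small. So $w_t-\Delta w\ge Cw$ where $w<0$. A point of the plane is removable for bounded supersolutions, hence $w\ge0$. Then $w$ is a supersolution of the equation for $\ell$, and the same argument applies to $w-\ell$.
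\end{proof}

If $R=\infty$ and the data are ordered and distinct, we can take $\ell/r$ to be a positive solution of the heat equation in $\R^4$. This gives
\begin{equation}\label{hopf}
\phi_2-\phi_1\ge c_0r\qquad(r\le1),
\end{equation}
where $c_0$ depends only on the data and on positive upper and lower bounds for $t-t_0$.

We also recall the criterion of \cite{CD}. If a smooth solution $\phi\ge0$ with $\phi(t,0)=0$ blows up at $T$, then
\begin{equation}\label{cross}
\phi(t_j,r_j)\ge\pi\qquad\text{for some }t_j\uparrow T,\ r_j\downarrow0 .
\end{equation}
Indeed, otherwise $\phi<\pi$ on some $[t_0,T)\times(0,2r_0]$. The strong maximum principle gives $\phi(T,r_0)<\pi$. Then $\phi\le2\arctan(r/l)$ on $[t_0,T)\times(0,r_0]$ for small $l$, by Lemma \ref{cmp}, and the solution continues.

Lastly, we use a variant of the barrier in \cite{CDY}:
$$\Phi^\pm=2\arctan\frac r{l(t)}\pm\mu r^{3/2},\qquad l(t)=\frac{\mu^2(t-t_0)^2}{16}.$$
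For $t\ne t_0$, $\Phi^+$ is a subsolution and $\Phi^-$ is a supersolution. Indeed $|\Phi^\pm_t|\le\mu r^{-1/2}$, while $\pm$ the right side of \eqref{HM} is at least $(\frac94-1)\mu r^{-1/2}$.

\subsection{Proof of Theorem \ref{T3}}
We may take $\delta$ as small as Lemma \ref{alive} requires.

\textbf{Step 1. The data.} We first choose a smooth $\psi_0$, supported in $[0,1]$ and as small as we wish in $C^1$, such that $\psi_0=\alpha r$ near $0$ with $\alpha>0$, and such that the solution $\psi$ of \eqref{HM} with data $\psi_0$ satisfies
\begin{equation}\label{psi}
\psi\le-c_0r\qquad\text{on }[1,2]\times(0,1].
\end{equation}
To do so, start from a nonzero nonpositive function in $C_c^\infty(0,1)$, apply \eqref{hopf}, and add a much smaller perturbation. Let $\chi$ be a cutoff equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put
$$\phi^0_\sigma=\pi+\psi_0-2\chi\arctan(\sigma/r),\qquad0<\sigma\le\sigma_1 .$$
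These data decrease in $\sigma$ and define smooth $\N$-valued maps. They satisfy $|q|\le2\|\psi_0'\|_\infty+C\sigma$, and $q=0$ for $r\ge2$. Take $\sigma_1$ small and then $\psi_0$ small. Then all the data are nonnegative, have energy at most $E_*+\delta$, and $\phi^0_{\sigma_1}\le\pi$. Let $\phi_\sigma$ be the smooth solution of \eqref{HM}, with life span $T_\sigma$, and let $Q^\e_\sigma$ be the solution of \eqref{GF} with the same data.

\textbf{Step 2. A threshold parameter.} By \eqref{hopf} and \eqref{cross}, $T_{\sigma_1}=\infty$. We claim that $T_\sigma\le1$ for small $\sigma$. Fix $r_0$ with $\psi_0=\alpha r$ on $[0,r_0]$. Interior parabolic estimates give $t_0\in(0,1]$ such that $\phi_\sigma(t,r_0)\ge\pi+\alpha r_0/2$ for all small $\sigma$ and all $t\le t_0$ in the life span. With $\mu=\alpha/2$ and $\sigma\le l(0)$, Lemma \ref{cmp} gives $\phi_\sigma\ge\Phi^+$ for $r\le r_0$. Since $l(t_0)=0$, this forces $T_\sigma\le t_0$.

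By lower semicontinuity there is a largest $\sigma_*$ with $T_*:=T_{\sigma_*}\le1$, and $\sigma_*<\sigma_1$. Write $\phi_*=\phi_{\sigma_*}$, and let $Q_0$ be its initial value.

For $\sigma>\sigma_*$ we have $T_\sigma>1$ and $\phi_\sigma\le\pi+\psi$. Fix $\mu$ small in terms of the constant in \eqref{psi}, and take $t_0<1$ close to $1$, depending on $\sigma$. Then $\phi_\sigma\le\Phi^-$ at $t=1$, $r\le1$, and at $r=1$, $1\le t\le2$. By Lemma \ref{cmp},
\begin{equation}\label{vis}
T_\sigma>2,\qquad\phi_\sigma(2,r)\le32r/\mu^2\quad(r\le1),\qquad\text{for all }\sigma>\sigma_* .
\end{equation}

\textbf{Step 3. If $\sigma<\sigma_*$, then $\F_\e(Q^\e_\sigma(T_*))<E_*-\delta$ for all small $\e$.} Suppose that this fails along a sequence $\e\to0$. By Lemma \ref{alive} the solutions are admissible on $[0,T_*]$. By the energy bounds, along a subsequence $n^\e\to0$ and $\phi^\e\to\phi$ locally uniformly on $[0,T_*]\times(0,\infty)$. The limit solves \eqref{HM} there with data $\phi^0_\sigma$, and $-\pi/4\le\phi\le5\pi/4$.

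By \eqref{hopf}, $\phi\ge\phi_*+2c_1r$ on $[T_*/2,T_*)\times(0,1]$ for some $c_1>0$. Moreover $|\pa_t\phi_*|\le Cr$ for $t$ near $T_*/2$, and also at $r=1$ up to time $T_*$. So Lemma \ref{cmp}, with $\ell=c_1r$, gives $s_0\in(0,T_*/4)$ such that
$$\phi(t,r)\ge\phi_*(t+s,r)+c_1r\qquad\text{for }0\le s\le s_0,\quad T_*/2\le t<T_*-s,\quad r\le1 .$$
By \eqref{cross}, for large $j$,
\begin{equation}\label{press}
\phi(t,r_j)\ge\pi+c_1r_j\qquad\text{for all }t\in[T_*-s_0,T_*-s_0/2].
\end{equation}
By Theorem \ref{T2}(1), the limit is smooth on a compact subinterval $I$ of positive length. There $\phi(t,0)=\pi$ and $\phi_r(t,0)\ge c_1$. Hence $q(t,R)$ and $(mq)(t,R)$ tend to $2\phi_r(t,0)\ge2c_1$ as $R\to0$, uniformly on $I$.

On the other hand $\phi^\e(t,0)=0$, so $\phi^\e(t,r_j)^2\le Cr_j\|\na^2Q^\e(t)\|$. By \eqref{press}, $\|\na^2Q^\e(t)\|\to\infty$ uniformly on $I$. For fixed $R$ we may therefore integrate \eqref{V} over $I$. Its left side contributes at most $CR$, since $m\phi_t=\frac12\pa_t(\phi-\sin\phi)$.

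By symmetry, small discs centred on $|x|=R$ carry small energy. So Lemma \ref{L1} bounds $Q^\e$ in $L^2(I;H^2)$ near this circle. One-dimensional interpolation then gives $p^\e(\cdot,R)\to q(\cdot,R)$ in $L^2(I)$. Letting $\e\to0$, we obtain
$$\int_I(mq)(t,R)\,dt\le CR\Big(1+\int_Iq(t,R)^2dt\Big).$$
As $R\to0$ this gives $2c_1|I|\le0$, a contradiction.

\textbf{Step 4. The two families.} By Step 3, if $\sigma_\e^-\uparrow\sigma_*$ slowly enough, then $\F_\e(Q^\e_{\sigma_\e^-}(T_*))<E_*-\delta$. Every limit of this family is given by $\phi_*$ on $[0,T_*)$, and has energy less than $E_*$ for $t\ge T_*$. By Theorem \ref{T2}(2), the whole family converges to the Struwe solution $\bar Q$, which is singular at $T_*$.

As $\sigma\downarrow\sigma_*$, $\phi_\sigma(2,\cdot)$ increases to a function that vanishes at $0$, by \eqref{vis}, and tends to $\pi$ at infinity. The corresponding map $\hat Q$ has energy at least $E_*$, so $\hat Q\ne\bar Q(2)$. By \eqref{vis} and Theorem \ref{T2}(3), if $\sigma_\e^+\downarrow\sigma_*$ slowly enough, then $Q^\e_{\sigma_\e^+}(2)\to\hat Q$ in $L^2_{loc}$.

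Choose $\Psi\in C_c^\infty$ with $\int(\hat Q-\bar Q(2)):\Psi=1$. For fixed $\e$ the solution depends continuously on $\sigma$. So there are $\sigma_\e\in[\sigma_\e^-,\sigma_\e^+]$ with
$$\int\big(Q^\e_{\sigma_\e}(2)-\bar Q(2)\big):\Psi=\sin^2(1/\e)+o(1).$$
Each number in $[0,1]$ is thus the value of this integral for some limit of $Q^\e_{\sigma_\e}$. Since $\sigma_\e\to\sigma_*$, the data converge to $Q_0$ in every $H^k$. \qed

\end{document}
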